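\documentclass[12pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{defi}{Definition}
\newtheorem*{nota}{Notation}
\newtheorem*{ex}{Example}

\DeclareMathOperator{\GF}{\mathsf{GF}}
\DeclareMathOperator{\PG}{\mathsf{PG}}
\DeclareMathOperator{\AG}{\mathsf{AG}}
\DeclareMathOperator{\GL}{\mathsf{GL}}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hm}{\mathcal{M}}
\newcommand{\hg}{\mathcal{G}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title{\bf The number of disjoint blocking sets in planes of even order}
\author{Claude}
\date{Autonomous unpublished manuscript}
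\maketitle

\begin{abstract}
We prove that for $q=2^n$ with $n$ composite, the maximum number of
pairwise disjoint blocking sets of $\AG(2,q)$ is $(1/2-o(1))q$. This
gives the asymptotic form of Kriesell's conjecture on $\PG(2,q)$ for
these orders. For large prime $n$ we raise the known lower bound
$(1/3-o(1))q$ to $0.4369q$.
\end{abstract}

\section{Introduction}

Let $q$ be a prime power; from Section~\ref{sec:col} on, $q=2^n$. We
write $\GF(q)$ for the field of order $q$, and $\AG(2,q)$ and
$\PG(2,q)$ for the affine and the projective plane over it. A line of
$\AG(2,q)$ is either \emph{horizontal}, with $y$ constant on it, or has
an equation $x=my+b$. Asymptotic notation refers to $q\to\infty$.

We are concerned with the following problem. How many colours can be
used on the points of a plane if every line has to contain every colour?
It was first studied by Beutelspacher and Eugeni and, independently, by
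Csima and F\"uredi~\cite{CF}; see~\cite{AGY,BMPS} for its history.

\begin{defi}[Disjoint blocking sets]
A \emph{blocking set} of a plane is a set of points that meets every
line. Let $\nu_A(q)$ and $\nu_P(q)$ be the largest number of pairwise
disjoint blocking sets in $\AG(2,q)$ and in $\PG(2,q)$, respectively.
\end{defi}

In the affine plane the polynomial method gives an upper bound.

\begin{thm}[Jamison; Brouwer and Schrijver]\label{thm:jbs}
{\rm\cite{J,BS}}
Every blocking set of $\AG(2,q)$ has at least $2q-1$ points. Hence
$\nu_A(q)\le\lfloor q/2\rfloor$.\qed
\end{thm}

\begin{rem}[Affine and projective planes]\label{rem:ap}
We have $\lfloor\nu_P(q)/2\rfloor\le\nu_A(q)\le\nu_P(q)$.
\end{rem}
\begin{proof}
Two disjoint projective blocking sets meet the closure of an affine line
in at least two points, and at most one of these is at infinity. So the
union of their affine parts is an affine blocking set. Conversely,
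disjoint affine blocking sets become projective ones if each receives
its own point at infinity.
\end{proof}

\begin{rem}[Square orders]\label{rem:baer}
If $q$ is a square then $\PG(2,q)$ is the disjoint union of
$q-\sqrt q+1$ Baer subplanes \cite[Theorem~4.3.6]{H}. These are blocking
sets, so $\nu_P(q)\ge q-\sqrt q+1$ and $\nu_A(q)\ge(q-\sqrt q)/2$.
\end{rem}

For general orders there is the following bound.

\begin{thm}[Bar\'at, Marcugini, Pambianco and Sz\H{o}nyi]\label{thm:bmps}
{\rm\cite{BMPS}}
We have $\nu_P(q)\ge(1/3-o(1))q$.\qed
\end{thm}

Kriesell expected more, and checked his conjecture for $q\le 8$; see
\cite[p.~150]{BMPS} and~\cite{AGY}.

\begin{conj}[Kriesell]\label{conj:k}
The plane $\PG(2,q)$ can be partitioned into $\lfloor q/2\rfloor$
blocking sets.
\end{conj}

Our subject is the case $q=2^n$. For odd $n$ we know of no earlier
improvement of the constant in \textbf{Theorem~\ref{thm:bmps}}. We
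replace $1/3$ by $1/2$ for every composite $n$, and by $0.4369$ for prime
$n$ (\textbf{Theorem~\ref{thm:main}}). Both bounds hold already in the
affine plane, where the constant $1/2$ is best possible. We do not prove
the exact form of \textbf{Conjecture~\ref{conj:k}}, and for prime $n$ we
do not reach its asymptotic form.

The next section gives two colourings in which only the lines of one
direction, respectively three directions, can miss a colour. In the
second one, the colours seen by such a line are the directions determined
by an additive map, and we count these in Section~\ref{sec:dir}. In
Section~\ref{sec:bounds} we give up some colours and use their points to
complete the others.

\section{Linear blocking sets as colour classes}\label{sec:col}

Let $q=r^h$. A $\GF(r)$-subspace of dimension $h+1$ in $\GF(q)^3$ defines
a blocking set of $\PG(2,q)$ for dimension reasons. These are the
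\emph{linear} blocking sets of Lunardon~\cite{L} and of Polito and
Polverino~\cite{PP}; three disjoint small ones are constructed
in~\cite{Cs}. Our colour classes are the affine parts of such sets. To
keep many of them apart we choose the subspaces inside a cone over the
graph of $z\mapsto\gamma z^r$, which is scattered in the sense
of~\cite{BL}, and we let them form part of a spread modulo a common
$2$-dimensional subspace. The proofs only use the explicit formulas
below.

\begin{nota}
Let $q=r^h$ with $h\ge 3$, and let $L=\GF(r^{h-1})$. Fix three
$\GF(r)$-linear maps $\sigma,\pi,\rho:\GF(q)\to L$ such that the kernel
of $\sigma$ is $\GF(r)$, the image of $\pi$ is a hyperplane $L_0$ of $L$,
and $\rho(1)\notin L_0$. Let $\Gamma$ be a set of representatives of the
$r-1$ cosets of the $(r-1)$-th powers in $\GF(q)^*$.
\end{nota}

Each $y\neq0$ can be written as $y=\gamma z^{r-1}$, where
$\gamma\in\Gamma$ is unique and $z$ is unique up to a factor from
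$\GF(r)^*$.

\begin{defi}[Subfield colouring]
If $y=\gamma z^{r-1}$ with $z\notin\GF(r)$, then the point $(x,y)$ gets
the colour
\begin{equation*}
\left(\gamma,\ \frac{\pi(xz)+\rho(z)}{\sigma(z)}\right)\in\Gamma\times L.
\end{equation*}
This does not depend on the choice of $z$. All other points are
uncoloured.
\end{defi}

\begin{prop}\label{prop:sub}
Every non-horizontal line contains every colour. A horizontal line is
either entirely uncoloured or entirely coloured. In the latter case its
colours form a set $\{\gamma\}\times\Pi$, where $\Pi$ is an affine
hyperplane of $L$ over $\GF(r)$, and they occur equally often.
\end{prop}
\begin{proof}
Take a line $x=my+b$ and a colour $(\gamma,t)$. The map
\begin{equation*}
z\mapsto\pi(m\gamma z^r+bz)+\rho(z)+t\sigma(z)
\end{equation*}
is $\GF(r)$-linear from dimension $h$ to dimension $h-1$, so it vanishes
at some $z\neq0$. Its values on $\GF(r)^*$ lie outside $L_0$, hence
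$z\notin\GF(r)$. The point of the line with $y=\gamma z^{r-1}$ satisfies
$xz=m\gamma z^r+bz$, so its colour is $(\gamma,t)$.

\noindent
On a coloured horizontal line $\gamma$ and $z$ are fixed. The second
component of the colour is an affine function of $x$ over $\GF(r)$, with
image $(L_0+\rho(z))/\sigma(z)$.
\end{proof}

The second colouring needs no subfield other than $\GF(2)$. We use the
letters $L$, $\pi$, $\sigma$ again, for the objects that play the
corresponding roles.

\begin{nota}
Let $n\ge3$, $Q=q/2$ and $L=\GF(Q)$. The set
$H=\{z^2+z\mid z\in\GF(q)\}$ is an additive group of order $Q$. Fix an
additive surjection $\pi:\GF(q)\to L$ with kernel $\GF(2)$. Let
$\sigma:H\to L$ be an additive bijection and let $\Phi:H\to L$ be any
additive map. These two will be chosen in the next section.
\end{nota}

Each $y\notin\GF(2)$ equals $1/(z+1)$ for a unique $z\notin\GF(2)$. If
$w=z^2+z$, then $w\neq0$ and $yw=z$.

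\begin{defi}[Binary colouring]
For $y\notin\GF(2)$ and $w$ as above, the point $(x,y)$ gets the colour
\begin{equation*}
\frac{\pi(xw)+\Phi(w)}{\sigma(w)}\in L.
\end{equation*}
The lines $y=0$ and $y=1$ are uncoloured. A line $x=my+b$ is
\emph{vertical} if $m=0$ and \emph{diagonal} if $m=1$. These $2q$ lines
are called \emph{special}. For a special line $\ell$ define the additive
map $\Lambda_\ell:H\to L$ by
\begin{equation*}
\Lambda_\ell(w)=\pi(mz+bw),\qquad\mbox{where }z^2+z=w.
\end{equation*}
The two choices of $z$ give the same value, because $\pi(m)=0$.
\end{defi}

\begin{prop}\label{prop:bin}
The binary colouring has the following properties.
\begin{enumerate}
\item[\rm(i)] Every line other than $y=0$, $y=1$ and the special lines
contains every colour.
\item[\rm(ii)] A special line $\ell$ has exactly
$2\big(|\ker(\Lambda_\ell+\Phi+c\sigma)|-1\big)$ points of colour $c$. So
it misses $c$ if and only if $\Lambda_\ell+\Phi+c\sigma$ is invertible.
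\item[\rm(iii)] If $\ell\neq\ell'$ are special lines, then
$\dim\ker(\Lambda_\ell+\Lambda_{\ell'})\le1$.
\end{enumerate}
\end{prop}
\begin{proof}
A coloured horizontal line contains every colour, since
$x\mapsto\pi(xw)$ is onto. The points of colour $c$ on the line $x=my+b$
correspond to the roots $z\notin\GF(2)$ of the additive map
\begin{equation*}
z\mapsto\pi(mz+bw)+\Phi(w)+c\sigma(w),\qquad w=z^2+z.
\end{equation*}
This map goes from $\GF(q)$ to the smaller group $L$, so it has a root
$z\neq0$. Its value at $z=1$ is $\pi(m)$, which is non-zero if
$m\notin\GF(2)$. This proves (i). If $m\in\GF(2)$, then the map equals
$(\Lambda_\ell+\Phi+c\sigma)(w)$, and each non-zero $w\in H$ comes from
two elements $z\notin\GF(2)$. This proves (ii).

\noindent
For (iii), let $b$ and $b'$ be the constant terms of the two lines and
let $w\neq0$ be in the kernel. If the lines are parallel then
$(b+b')w=1$. Otherwise $z+(b+b')w\in\GF(2)$, so one of the two choices of
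$z$ satisfies $b+b'=z/w=1/(z+1)$. In both cases $w$ is determined by
$b+b'$.
\end{proof}

\section{The directions of a random additive map}\label{sec:dir}

We keep the notation of the binary colouring. Dimensions are taken over
$\GF(2)$ unless another field is named.

\begin{nota}
Let $\hm$ be the group of all additive maps $H\to L$, viewed as square
matrices of order $N=n-1$. Let $\hg$ be the set of invertible ones. Put
\begin{equation*}
\tau_N=\frac{|\hg|}{|\hm|}=\prod_{i=1}^{N}(1-2^{-i}),\qquad
\tau=\prod_{i=1}^{\infty}(1-2^{-i})=0.28878\ldots
\end{equation*}
\end{nota}

The first lemma rests on a bound for the eigenvalues of the bilinear
forms scheme, which are known exactly~\cite{D}. We include the short
argument.

\begin{lemma}\label{lem:pair}
Let $M$ be uniformly distributed in $\hm$.
\begin{enumerate}
\item[\rm(i)] If $S$ is uniform in $\hg$ and independent of $M$, then
every function $\varphi:\hm\to[0,1]$ satisfies
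$\big|\E\,\varphi(M)\varphi(M+S)-(\E\,\varphi(M))^2\big|\le1/(Q-1)$.
\item[\rm(ii)] If $S\in\hm$ is fixed and $\dim\ker S\le1$, then $M$ and
$M+S$ are both invertible with probability $\tau_N^2+O(1/Q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
A character of $\hm$ has the form $\chi(S)=\prod_j\chi_j(s_j)$, where the
$s_j$ are the columns of $S$. Suppose that it is non-trivial, say
$\chi_1\neq1$, and let $S$ be uniform in $\hg$. Given $s_2,\dots,s_N$,
the column $s_1$ is uniform outside the hyperplane that they span. The
mean of $\chi_1(s_1)$ is then zero unless this hyperplane is
$\ker\chi_1$, which happens with probability $1/(Q-1)$. Thus
$|\E\,\chi(S)|\le1/(Q-1)$. Since
$\E\,\varphi(M)\varphi(M+S)=\sum_\chi\widehat\varphi(\chi)^2\,\E\,\chi(S)$,
Parseval's identity gives (i).

\noindent
Let $g$ be the indicator of $\hg$ and let $p(S)$ be the probability in
(ii). Then $p(S)=\sum_\chi\widehat g(\chi)^2\chi(S)$, so the mean of
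$(p(S)-\tau_N^2)^2$ over all $S\in\hm$ is
$\sum_{\chi\neq1}\widehat g(\chi)^4\le(Q-1)^{-2}$. The value $p(S)$
depends only on the rank of $S$. The ranks $N$ and $N-1$ occur with
proportions $\tau_N$ and $(2-2^{1-N})\tau_N$, both larger than $1/4$.
This gives (ii).
\end{proof}

The graph of an additive map $\Psi:L\to L$ \emph{determines the
direction} $c\in L$ if $\Psi(u)=cu$ for some $u\neq0$. We have to control
the number of directions for $2q$ maps at once. A variance bound is not
enough for this, so we estimate a fourth moment.

\begin{lemma}\label{lem:dir}
Fix $\varepsilon>0$ and let $\Psi:L\to L$ be a uniformly random additive
map. The probability that more than $(\tau+\varepsilon)Q$ elements of $L$
are not determined directions is $O_\varepsilon(Q^{-2})$.
\end{lemma}
\begin{proof}
Fix $k\ge1$. For a linearly independent tuple $u=(u_1,\dots,u_k)\in L^k$,
let $I_u$ be the indicator of the event that $\Psi$ acts on the span of
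$u$ as multiplication by an element of $L$. This event is a subgroup of
the group of all additive maps, and its probability is $p=Q^{1-k}$. The
sum $Z_k=\sum_uI_u$ has mean $Q+O_k(1)$. We claim that
\begin{equation}\label{eq:four}
\E\,(Z_k-\E Z_k)^4=O_k(Q^2).
\end{equation}

\noindent
The left side is the sum of the terms $\E\prod_{j=1}^4(I_{u^j}-p)$ over
all quadruples $(u^1,\dots,u^4)$. For one quadruple, let $U_j$ be the
span of $u^j$, let $s=\dim(U_1+\dots+U_4)$, and put
\begin{equation*}
R=\{v\in U_1\times\dots\times U_4\mid v_1+v_2+v_3+v_4=0\}.
\end{equation*}
Then $\dim R=4k-s$. Let $e\le\dim R$ be the dimension over $L$ of the
$L$-span of $R$ in $L^4$. Multiplications by $c_1,\dots,c_4$ on
$U_1,\dots,U_4$ extend to an additive map on the sum exactly when
$\sum c_jv_j=0$ for all $v\in R$. So the four events hold together with
probability
\begin{equation*}
Q^{4-e-s}=p^4\,Q^{\dim R-e}.
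\end{equation*}
Intersecting a subgroup with a subgroup of density $p$ leaves at least a
proportion $p$ of it. Hence each of the $16$ summands in the expansion of
our term has absolute value at most $Q^{4-e-s}$.

\noindent
If $e=\dim R$, then the index of the intersection of the four subgroups
is the product of their indices. So the events are independent and the
term is zero. The term is also zero if the $j$-th coordinate vanishes on
$R$ for some $j$, since $U_j$ then meets the sum of the other three
spaces trivially. Discard all these quadruples. Those that remain have
$\dim R>e\ge1$.

\noindent
Sort them by their \emph{pattern}, that is, by the set of
$\GF(2)$-linear relations among their $4k$ entries. There are $O_k(1)$
patterns. Within a pattern, $s$ fixed entries are independent and the
others are fixed linear forms in them. So a pattern contains at most
$Q^s$ quadruples, and those with $e\ge2$ contribute $O(Q^2)$.

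\noindent
Suppose that $e=1$. Then $R$ lies in a one-dimensional space over $L$, so
every non-zero element of $R$ has four non-zero coordinates. Two distinct
non-zero relations of the pattern give $v,v'\in R$ with
\begin{equation*}
v_1v_2'+v_2v_1'=0.
\end{equation*}
Here $v_1\neq v_1'$ because $v+v'\neq0$, and $v_1\neq v_2$ because
$(v_1,v_2,0,0)\notin R$. Regard $v_1,v_2,v_1',v_2'$ as non-zero linear
forms over $\GF(2)$ in the $s$ independent entries. By unique
factorization, $v_1v_2'+v_2v_1'$ is a non-zero quadratic polynomial, so it
has at most $2Q^{s-1}$ zeros in $L^s$. These quadruples therefore
contribute $O(Q^{s-1}Q^{3-s})=O(Q^2)$ as well, and \eqref{eq:four} is
proved.

\noindent
Now let $d(c)=\dim\{u\mid\Psi(u)=cu\}$. With Gaussian binomial
coefficients to the base $2$, we have
$Z_k=|\GL(k,2)|\sum_c\gauss{d(c)}{k}$. For $d\ge1$ the recurrence
$\gauss{d}{k}=\gauss{d-1}{k-1}+2^k\gauss{d-1}{k}$ gives
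\begin{equation*}
\sum_{k=0}^{K}(-1)^k2^{\binom k2}\gauss{d}{k}
=(-1)^K2^{\binom{K+1}2}\gauss{d-1}{K},
\end{equation*}
while for $d=0$ the sum is $1$. Put $Z_0=Q$. For even $K$ it follows that
\begin{equation*}
|\{c\mid d(c)=0\}|\le\sum_{k=0}^{K}
\frac{(-1)^kZ_k}{\prod_{i=1}^k(2^i-1)}.
\end{equation*}
By Euler's identity, $\sum_{k\ge0}(-1)^k/\prod_{i=1}^k(2^i-1)=\tau$. Fix
an even $K\ge2$ for which the partial sum is less than
$\tau+\varepsilon/2$. By \eqref{eq:four} and Markov's inequality, we have
$|Z_k-Q|\le\varepsilon Q/(2K)$ for all $1\le k\le K$, except with
probability $O_\varepsilon(Q^{-2})$. The lemma follows.
\end{proof}

\begin{prop}\label{prop:choice}
The maps $\Phi$ and $\sigma$ can be chosen so that the following hold,
with uniform error terms.
\begin{enumerate}
\item[\rm(a)] No colour occurs more than $\sqrt q$ times on a special
line.
\item[\rm(b)] Every special line misses at most $(\tau+o(1))Q$ colours.
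\item[\rm(c)] All but $o(q)$ colours are missed by $(\tau+o(1))q$
vertical lines and by $(\tau+o(1))q$ diagonal lines.
\item[\rm(d)] For all but $o(q^2)$ points, the number of colours missed
by both special lines through the point is $(\tau^2+o(1))Q$.
\end{enumerate}
\end{prop}
\begin{proof}
Choose $\Phi\in\hm$ and $\sigma\in\hg$ uniformly and independently. Then
each map $\Lambda_\ell+\Phi+c\sigma$ is uniform in $\hm$. Using
\textbf{Proposition~\ref{prop:bin}}, we show that each property holds
with probability tending to $1$.

\noindent
(a) A uniform map has a kernel of dimension at least $s$ with probability
at most $\gauss{N}{s}Q^{-s}\le4\cdot2^{-s^2}$. Take
$s=\lfloor n/2\rfloor$ and sum over the $q^2$ pairs $(\ell,c)$.

\noindent
(b) The colours missed by $\ell$ are the directions not determined by
$\Psi=(\Lambda_\ell+\Phi)\circ\sigma^{-1}$, and this map is uniform. Apply
\textbf{Lemma~\ref{lem:dir}} to each of the $4Q$ special lines, letting
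$\varepsilon$ tend to zero sufficiently slowly.

\noindent
(c) Fix a colour. The number of vertical lines that miss it has mean
$\tau_Nq$. Its variance is $O(q)$, by
\textbf{Proposition~\ref{prop:bin}}(iii) and
\textbf{Lemma~\ref{lem:pair}}(ii). So it differs from its mean by more
than $q^{2/3}$ with probability $O(q^{-1/3})$. The same holds for the
diagonal lines. By Markov's inequality, the proportion of exceptional
colours is at most $q^{-1/4}$ with probability tending to $1$.

\noindent
(d) Fix a point, with special lines $\ell$ and $\ell'$. Let $\varphi(M)$
be $1$ if $\Lambda_\ell+M$ and $\Lambda_{\ell'}+M$ are both invertible,
and $0$ otherwise. We are counting $\sum_c\varphi(\Phi+c\sigma)$. Its
mean is $\tau_N^2Q+O(1)$ by \textbf{Lemma~\ref{lem:pair}}(ii). For
$c\neq c'$ the map $(c+c')\sigma$ is uniform in $\hg$ and independent of
$\Phi+c\sigma$. So the variance is $O(q)$ by
\textbf{Lemma~\ref{lem:pair}}(i), and we finish as in (c).
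\end{proof}

\section{Bounds on the number of disjoint blocking sets}\label{sec:bounds}

A single colour class can be completed by adding a point on each line
that it misses; this is the classical step from projective to affine
blocking sets, used for instance in~\cite{BB}. We have to complete many
classes from a common supply of points.

\begin{lemma}\label{lem:subfield}
If $\GF(r)$ is a proper subfield of $\GF(q)$, then
$\nu_A(q)\ge(1-1/r)^2\,q/2$.
\end{lemma}
\begin{proof}
For $q=r^2$ this follows from \textbf{Remark~\ref{rem:baer}}. Let
$q=r^h$ with $h\ge3$ and take the subfield colouring. Let
$t_1,\dots,t_{h-1}$ be coordinates on $L=\GF(r^{h-1})$ over $\GF(r)$, let
$\Tr$ be the trace from $\GF(r)$ to $\GF(2)$, and put
\begin{equation*}
T=\{t\in L\mid\Tr(t_1t_2)=1\}.
\end{equation*}
The density of $T$ in $L$ is $(r-1)/(2r)$.

\noindent
We claim that $T$ contains at most half of any affine hyperplane $\Pi$.
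The projection $t\mapsto(t_1,t_2)$ maps $\Pi$, with fibres of equal size,
onto $\GF(r)^2$ or onto a line. In the first case the density of $T$ in
$\Pi$ is $(r-1)/(2r)$. On a line $t_2=mt_1+b$ the function $\Tr(t_1t_2)$
is additive in $t_1$, and on a line with constant $t_1$ it is additive in
$t_2$. So in the second case the density is $0$ or $1/2$.

\noindent
Keep only the colours in $\Gamma\times T$. Their number is
\begin{equation*}
(r-1)\cdot\frac{r-1}{2r}\cdot\frac qr
=\left(1-\frac1r\right)^2\frac q2 .
\end{equation*}
By \textbf{Proposition~\ref{prop:sub}} and the claim, every horizontal
line now has at least $q/2$ uncoloured points. Give one of them to each
colour. The non-horizontal lines contain every colour already.
\end{proof}

In the binary colouring a typical class has to be completed on about
$2\tau q$ lines. Almost every added point will serve a vertical and a
diagonal line at the same time. To arrange this we use the matching
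theorem of Frankl, R\"odl and Pippenger. The form below is Kahn's
version~\cite{K} for fractional matchings, applied with the constant
weight $1/\Delta$; see also~\cite{PS}.

\begin{thm}[Frankl and R\"odl; Pippenger; Kahn]\label{thm:match}
For every $\varepsilon>0$ there is a $\Delta_0$ with the following
property. Let $\Delta\ge\Delta_0$, and consider a $3$-uniform hypergraph
with edge set $E$ in which all degrees are at most $\Delta$ and any two
vertices lie in at most one edge. Then there are at least
$(1-\varepsilon)|E|/\Delta$ pairwise disjoint edges.\qed
\end{thm}

\begin{lemma}\label{lem:binary}
Fix $0<\kappa<1/(2+\tau)$. Then $\nu_A(q)\ge(\kappa-o(1))q$.
\end{lemma}
\begin{proof}
The assumption says that $\eta=1-2\kappa-\kappa\tau$ is positive. Take
the binary colouring given by \textbf{Proposition~\ref{prop:choice}}.
Call a colour or a point \emph{typical} if it is not an exception in (c)
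or (d), respectively. \emph{Select} each colour independently with
probability $2\kappa$, and call a point \emph{free} if it has a colour
that is not selected.

\noindent
Let $S$ be a fixed subset of a special line. By (a), the sizes of its
intersections with the colour classes have sum of squares at most
$q^{3/2}$. By Hoeffding's inequality, $S$ has $(1-2\kappa)|S|+O(q^{7/8})$
free points, except with probability at most $2\exp(-2q^{1/4})$. With at
most the same failure probability, a fixed set $J$ of colours has
$2\kappa|J|+O(q^{7/8})$ selected members. So we can fix a selection for
which these estimates hold for all the following $O(q^2)$ sets:
\begin{itemize}
\item each special line;
\item for each special line $\ell$ and colour $c$, the set of those
points of $\ell$ whose other special line misses $c$;
\item the set of all colours, the set missed by a given special line, and
the set missed by both special lines through a given point.
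\end{itemize}
In particular, $(\kappa+o(1))q$ colours are selected.

\noindent
A \emph{demand} is a pair $(\ell,c)$, where $\ell$ is a special line that
misses the selected colour $c$. Each special line has
$(1-2\kappa+o(1))q$ free points and, by (b), at most $(\kappa\tau+o(1))q$
demands. Hence, on every special line,
\begin{equation}\label{eq:slack}
\#\{\mbox{free points}\}-\#\{\mbox{demands}\}\ge(\eta-o(1))q.
\end{equation}
By (c) there are $(\kappa\tau+o(1))q^2$ demands on the vertical lines in
total, and the same estimate holds for the diagonal lines.

\noindent
Form a hypergraph whose vertices are the demands and the free points. Its
edges are the triples $\{(\ell,c),(\ell',c),P\}$, where $\ell$ is
vertical, $\ell'$ is diagonal and $P=\ell\cap\ell'$. Any two vertices of
an edge determine the third. A demand with a typical colour has degree
$((1-2\kappa)\tau+o(1))q$. A typical free point has degree
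$(\kappa\tau^2+o(1))q$, and $\kappa\tau^2<(1-2\kappa)\tau$. Delete the
$o(q^3)$ edges that involve a colour or a point that is not typical. What
remains has $(\kappa(1-2\kappa)\tau^2+o(1))q^3$ edges and degrees at most
$((1-2\kappa)\tau+o(1))q$. By \textbf{Theorem~\ref{thm:match}} it has
$(\kappa\tau-o(1))q^2$ disjoint edges. For each of them, recolour $P$
with $c$. This meets all but $o(q^2)$ of the demands.

\noindent
Let $u(\ell)$ be the number of demands still unmet on $\ell$. Each point
used so far met one demand on each of its two special lines, and no
demand was met twice. So by \eqref{eq:slack} the line $\ell$ has at least
$u(\ell)+(\eta-o(1))q$ unused free points. Call $\ell$ \emph{heavy} if
$u(\ell)>\eta q/3$, and \emph{light} otherwise. There are $o(q)$ heavy
lines. Thus every heavy line can meet its demands with unused free points
that lie on no other heavy line.

\noindent
Consider the graph whose vertices are the light lines and whose edges are
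the unused free points lying on two light lines. All degrees are at least
$(\eta-o(1))q$. Every graph has an orientation in which the in-degree and
out-degree of each vertex differ by at most one: join the vertices of odd
degree to a new vertex and follow Euler tours. For large $q$ such an
orientation gives every light line at least $\eta q/3$ points of its own,
and we use these to meet its demands.

\noindent
Finally, give each selected colour one point on each of the uncoloured
lines $y=0$ and $y=1$. No point of a selected colour has been
recoloured. By \textbf{Proposition~\ref{prop:bin}}(i), every line now
contains every selected colour.
\end{proof}

We can now state the main result.

\begin{thm}\label{thm:main}
Let $q=2^n$ with $n\ge2$, and let $\GF(r)$ be the largest proper subfield
of $\GF(q)$. Then
\begin{align*}
&\mbox{\textbf{\emph{either}}}&&n\mbox{ is composite}&&\mbox{and}&
\left(1-\frac1r\right)^2\frac q2&\le\nu_A(q)\le\frac q2;\\
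&\mbox{\textbf{\emph{or}}}&&n\mbox{ is prime}&&\mbox{and}&
\left(\frac1{2+\tau}-o(1)\right)q&\le\nu_A(q)\le\frac q2,
\end{align*}
where $1/(2+\tau)=0.43691\ldots$ In particular,
$\nu_A(q)=(1/2-o(1))q$ as $n$ tends to infinity through the composite
numbers.
\end{thm}
\begin{proof}
The upper bound is \textbf{Theorem~\ref{thm:jbs}}. The lower bounds
follow from \textbf{Lemma~\ref{lem:subfield}}, and from
\textbf{Lemma~\ref{lem:binary}} with $\kappa$ tending to $1/(2+\tau)$. If
$n$ is composite, then its largest proper divisor is at least $\sqrt n$,
so $r\ge2^{\sqrt n}$.
\end{proof}

\section{Partitions of the projective plane}

By \textbf{Remark~\ref{rem:ap}} the lower bounds carry over to
$\PG(2,q)$. The points left over can be added to any one of the blocking
sets.

\begin{cor}\label{cor:proj}
Let $q=2^n$. If $n$ is composite, then $\PG(2,q)$ can be partitioned into
at least $(1/2-2^{-\sqrt n})q$ blocking sets. For every sufficiently
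large $n$ it can be partitioned into at least $0.4369q$ blocking
sets.\qed
\end{cor}

\begin{ex}[Small non-square orders]
The construction in \textbf{Lemma~\ref{lem:subfield}} is explicit. For
$q=2^9$ it gives $196$ disjoint blocking sets, where
\textbf{Conjecture~\ref{conj:k}} asks for $256$. For $q=2^{15}$ it gives
$15376$, where the conjecture asks for $16384$.
\end{ex}

\begin{rem}[Pencils of curves]
Asgarli, Ghioca and Yip \cite[Proposition~2.1]{AGY} showed that every
partition of $\PG(2,q)$ into $q+1$ possibly empty sets is induced by a
pencil of plane curves without rational base points. So
\textbf{Corollary~\ref{cor:proj}} gives such pencils in which the stated
numbers of members are blocking curves.
\end{rem}

Two gaps remain for even orders. For odd composite $n$ our bound falls
short of Kriesell's value $q/2$, by less than $q/r$. For prime $n$ the
constant itself is not determined. The loss there comes from the
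proportion $\tau$ of directions that a random additive map fails to
determine. We do not know whether $\Phi$ and $\sigma$ can be chosen so
that every special line misses only $o(q)$ colours.

\end{document}
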